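\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\Sh}{\mathit{Sh}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}

\begin{document}

\title[Quantum cellular LCH]{Quantum cellular Legendrian contact homology for surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a $q$-deformation of the abelianized cellular DGA for every closed Legendrian surface $L\subset\R^5$ with vanishing Maslov class. The deformation is an explicit complex built from quantum supermatrices, and its homology is a module over the quantum torus of $H_1(L)$. We prove that this module, after an extension of scalars, is a Legendrian isotopy invariant. Each such surface therefore has an invariant ideal of $q$-difference operators, polynomial in the torus variables and rational in $q$, whose limits at $q=1$ vanish on the augmentation variety. For the Legendrian Clifford torus the ideal is generated by $1-X-Y$.
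\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

The Legendrian contact homology (abbrv.\ LCH) algebra of a Legendrian surface $L$ determines an augmentation variety in the torus $H^1(L;\mathbb C^*)$. Topological string theory predicts that this variety is the limit at $q=1$ of a system of $q$-difference equations \cite{AENV}. For conormal tori, Ekholm and Ng \cite{EN} explain how the equations should come from a deformation of the abelianized LCH algebra that counts holomorphic curves of all genera. Their construction is conjectural.

Rigorous results have concerned special families. Curve counts produce such operators for the Clifford torus and the unknot conormal \cite{ES}, for the Hopf link conormal \cite{ELN}, and for the surfaces of cubic planar graphs \cite{SS}. In the last case the operators were first found with quantum cluster algebras \cite{SSZ}. For link conormals there is also an approach through the HOMFLYPT skein theory of the link \cite{WZ}. For general $L$, moduli of sheaves give a derived Lagrangian \cite{KL}, and derived Lagrangians can be quantized by formal power series \cite{Pr}. A formal quantization does not by itself supply equations that are polynomial in the shift operators.

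Our starting point is the cellular differential graded algebra (abbrv.\ DGA) of Rutherford and Sullivan \cite{RS}, which computes LCH from matrices placed on the cells of a decomposition of the base. We replace these by quantum matrices. Let $\Lambda\subset\Q(q)$ be the ring of rational functions regular at $q=1$, and put $\widehat\Lambda=\Q[[q-1]]$. Given a basis $\gamma_i$ of $H_1(L)$, the {\bf quantum torus} $\T_L$ is the $\Lambda$-algebra with generators $X_i^{\pm1}$ and relations
\[
X_iX_j=q^{2\gamma_i\cdot\gamma_j}X_jX_i .
\]
A {\bf rescaling} multiplies each $X_i$ by a unit of $\Lambda$. Our main result is:

\begin{theorem}\label{thm:main}
Let $L\subset J^1\R^2=\R^5$ be a closed Legendrian surface with a $\Z$-valued Maslov potential. A compatible cell decomposition determines a complex $Q(L)$ of free $\Lambda$-modules, with a distinguished cycle $1$, such that:
\begin{enumerate}
\item $H^*(Q(L))$ is a module over $\T_L$.
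\item $Q(L)/(q-1)$ is quasi-isomorphic to the abelianized cellular DGA $\A^{ab}(L)$, with $X_i$ acting as the monodromy along $\gamma_i$.
\item Up to isomorphism and rescaling, the graded $\T_L\otimes\widehat\Lambda$-module $H^*(Q(L))\otimes_\Lambda\widehat\Lambda$ and its element $[1]$ are independent of all choices and invariant under Legendrian isotopy.
\end{enumerate}
In particular, the left ideal $I_q(L)=\{F\in\T_L\mid F\cdot[1]=0\}$ is a Legendrian isotopy invariant up to rescaling.
\end{theorem}

The tensor products in (3) are not completed, and nothing is assumed about the degrees of the Reeb chords. The DGA $\A^{ab}(L)$ is written out in Section \ref{sec:classical}. It is the derived algebra of functions on the moduli of microlocal rank one sheaves, and it corresponds to LCH with loop space coefficients; see Remark \ref{rem:LCH}. By (2), each operator in $I_q(L)$ specializes at $q=1$ to an equation for the augmentation variety, taken here as the set of monodromies of these sheaves. We call $I_q(L)$ the {\bf quantum augmentation ideal}. In the basic example it agrees with the answer in \cite{ES,SSZ}.

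\begin{theorem}\label{thm:clifford}
Let $L$ be the Legendrian Clifford torus, presented as the surface of the tetrahedron graph \cite{TZ}. For suitable generators $X,Y$ of $\T_L$, the ideal $I_q(L)$ is generated by $1-X-Y$.
\end{theorem}

We do not identify $Q(L)$ with a count of holomorphic curves, and we do not prove that $\T_L/I_q(L)$ is holonomic in general.

Invariance is not checked move by move. The complexes before and after a local change of the front both receive a map from the complex of a single coarse cell. A sheaf argument, the same for all singularities, shows that these maps are equivalences at $q=1$. We then prove that the local complexes have finitely generated homology over $\Lambda$. This is what makes the invariance non-formal.

Several ideas are borrowed. The bar and cobar constructions are combined as in the Gerstenhaber--Schack bicomplex \cite{GS}, and they are spread over a surface in the manner of lattice gauge theory with Hopf algebras, cf.\ \cite{Ki,BBJ}. Taking the annihilator of a vacuum class follows \cite{FGL}. Brown and Jordan \cite{BJ} use quantum Borel subgroups for a related purpose on knot complements.

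Section \ref{sec:background} collects background on fronts and quantum matrices. Section \ref{sec:def} defines the complex and the torus action. The classical limit is computed in Section \ref{sec:classical}, finiteness is proved in Section \ref{sec:finite}, and invariance in Section \ref{sec:inv}. Section \ref{sec:example} proves Theorem \ref{thm:clifford}.

\section{Background}\label{sec:background}

\subsection{Legendrian surfaces}
We use the contact form $dz-y_1dx_1-y_2dx_2$. For generic $L$, let $\Sigma\subset\R^2$ be the base projection of the crossing arcs and cusp edges. Its {\bf special points} lie under triple points, cusp-sheet intersections and swallowtails, or are transverse intersections of two arcs involving different sheets \cite[Section 2.2]{RS}. Sheets are numbered from the top. The Maslov potential $\mu$ is larger by $1$ on the upper sheet of a cusp edge, and we orient $L$ by $(-1)^\mu dx_1\wedge dx_2$.

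Over a generic path the front is a word in crossings $\sigma_k$, left cusps $l_k$ and right cusps $r_k$, each involving sheets $k$ and $k+1$.

In a generic Legendrian isotopy, the stratified set $\Sigma$ changes by a planar isotopy except at finitely many {\bf perestroikas}, each located over one point of the plane. At such a point the fiber of $L$ is finite and the front has a conical structure. The base projection has rank at least $1$ along that fiber, except at the perestroikas $D_4^\pm$, where all other sheets are regular \cite{Ar}.

\subsection{Quantum matrices}
Modules are graded, differentials have degree $+1$, and the Koszul sign rule applies throughout. We write $\hbar=q-1$.

For a sequence of integers $I=(\mu_1,\dots,\mu_n)$, let $V_I$ be the free $\Lambda$-module with basis vectors in these degrees. The weight lattice $\Z^n$ carries the form $(\varepsilon_a,\varepsilon_b)=(-1)^{\mu_a}\delta_{ab}$. The matrix
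\[
R_I=\sum_{a,b}q^{(\varepsilon_a,\varepsilon_b)}E_{aa}\otimes E_{bb}+(q-q^{-1})\sum_{a>b}(-1)^{\mu_b}E_{ab}\otimes E_{ba}
\]
satisfies the Yang--Baxter equation. A {\bf quantum matrix} with entries in an algebra $\B$ is a degree $0$ element $U=(u_{ab})$ of $\mathrm{Hom}(V_J,V_I)\otimes\B$ with $R_IU_1U_2=U_2U_1R_J$. Submatrices of quantum matrices are quantum matrices, as are products of two whose entries supercommute with each other.

In the universal algebra generated by a quantum matrix, the ordered monomials with no repeated odd entry form a basis. Two entries supercommute up to a power of $q$, except that $[u_{ab},u_{cd}]=\pm(q-q^{-1})u_{ad}u_{cb}$ for $a<c$ and $b<d$. See \cite{Ma}.

A {\bf block structure} $P$ divides $I$ and $J$ into consecutive, possibly empty, intervals $I_1,\dots,I_m$ and $J_1,\dots,J_m$. Let $\cO(P)$ be the universal algebra of a block upper triangular quantum matrix. By the form of the relations, the ordered monomials in its nonzero entries are a basis.

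When $I=J$ and all blocks are $1\times1$, inverting the diagonal entries gives a Hopf algebra $\cH_I$, with coproduct given by matrix multiplication. It is graded by {\bf height}, where $u_{ab}$ has height $b-a$. Matrix multiplication makes $\cO(P)$ an $(\cH_I,\cH_J)$-bicomodule algebra. Every bicomodule is graded by row and column weights $r$ and $c$, with $r(u_{ab})=\varepsilon_a$ and $c(u_{ab})=\varepsilon_b$. An element is {\bf semi-invariant} if each coaction just tensors it with a monomial in the diagonal entries.

By the Yang--Baxter equation, $U_2\mapsto R_I$ defines an anti-homomorphism $\lambda_I:\cH_I\to\mathrm{End}(V_I)$. Suppose a bicomodule algebra contains a quantum matrix $U$ with the standard coactions. Consider the following condition on an element $f$, in Sweedler notation:
\begin{equation}\label{eq:star}
\lambda_I(f_{(-1)})\,U f_{(0)}=f_{(0)}U\,\lambda_J(f_{(1)}).
\end{equation}
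For the entries of $U$, this is the defining relation. It passes to products and to inverses of semi-invariants. If it holds throughout two algebras, then it holds in their cotensor product for the product of the two matrices. [Apply it in one factor and then in the other.] For a semi-invariant $f$ it says that
\begin{equation}\label{eq:normal}
fg=(-1)^{|f||g|}q^{(r(f),r(g))-(c(f),c(g))}\,gf
\end{equation}
for all entries $g$ of $U$. Thus semi-invariants of $\cO(P)$ are normal elements, and the odd ones have square zero. The same is true after inverting semi-invariants.

\subsection{The algebras $\B(P)$}
Call $P$ {\bf standard} if each block is of one of the following kinds.
\begin{itemize}
\item A square block of size at most $3$, with $I_\beta$ the reverse of $J_\beta$.
\item A left cusp block, with $I_\beta=(\mu+1,\mu)$ and $J_\beta$ empty.
\item A right cusp block, with $J_\beta=(\mu+1,\mu)$ and $I_\beta$ empty.
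\end{itemize}
We enlarge $\cO(P)$ to a bicomodule DGA $\B(P)$ in two steps.

In each square block, invert the lower left entry, pass to the Schur complement, and repeat. Each element inverted is semi-invariant, so these are localizations at normal elements.

Next, write $t_k=u_{kk}^{-1}u_{k+1,k+1}$ and $\theta_k=u_{kk}^{-1}u_{k,k+1}$ in $\cH_I$. For a left cusp block in rows $k,k+1$, adjoin $t^{\pm1}$ of degree $0$ and $\theta$ of degree $-1$. They have trivial right coaction, and left coaction
\[
t\mapsto t_k\otimes t,\qquad \theta\mapsto1\otimes\theta+\theta_k\otimes t .
\]
For a right cusp block, adjoin elements $t^{\pm1},\theta$ with trivial left coaction and with the right coaction of $u_{kk}u_{k+1,k+1}^{-1}$ and $u_{k,k+1}u_{k+1,k+1}^{-1}$. All the adjoined elements are required to supercommute and to satisfy \eqref{eq:star}. The differential is $d\theta=1$, and is zero on the other generators. The relations are preserved by $d$ and by the coactions.

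The inverted elements, including the $t$'s, are called {\bf pivots}. Reflection in the antidiagonal, together with $q\mapsto q^{-1}$ and $\mu\mapsto-\mu$, exchanges left and right cusp blocks. It corresponds to a half turn of the front, and we use it to omit symmetric cases.

\begin{lemma}\label{lem:B}
\begin{enumerate}
\item $\B(P)$ is free over $\Lambda$. The monomials in the $t^{\pm1}$ and $\theta$ are a basis, on either side, over the localization of $\cO(P)$. Every element satisfies \eqref{eq:star}, and pivots satisfy \eqref{eq:normal} for all homogeneous $g$.
\item If $P$ has no right cusp block, then $\B(P)$ is {\bf cofree} over $\cH_J$, that is, coinduced from a weight graded module. If $P$ has no left cusp block, then it is cofree over $\cH_I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The localization of $\cO(P)$ is an increasing union of finitely generated free summands, because the inverted elements are not zero divisors mod $\hbar$. Hence it is free. Form $\widetilde P$ by adding the missing columns or rows, so that each cusp block becomes two $1\times1$ blocks. Sending $t,\theta$ to the matrix expressions above defines an algebra map $\B(P)\to\B(\widetilde P)$. The stated monomials span by the relations, and their images are independent mod $\hbar$. So they are a basis and the map is injective. Formula \eqref{eq:normal} is inherited from $\B(\widetilde P)$. [The weights that occur in the added rows and columns are multiples of $\varepsilon_k-\varepsilon_{k+1}$, which has square length $0$.]

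(2) The rows of $U$ in square blocks form a matrix that factors uniquely as $GN$. Here $N$ is unitriangular, and $G$ is block diagonal with blocks vanishing below the antidiagonal. If $U'$ is the matrix of $\cH_J$ and $D$ is its diagonal, then the right coaction sends $N$ to $D^{-1}NU'$.

Let $S$ be the span of the right semi-invariants. In the coaction of any element, the terms of greatest height have coefficients in $S$. For an ordered monomial in $N$, the term of greatest height is the same monomial in $D^{-1}U'$. By induction on height, the ordered monomials in $N$ are a basis over $S$ on either side. Compose the coaction with the resulting projection to $S$. This gives a unitriangular, hence bijective, map to the comodule coinduced from $S$.
\end{proof}

\section{Definition of the complex $Q(L)$}\label{sec:def}

\subsection{Compatible cell decompositions}\label{ssec:compatible}
A {\bf lens} is the region between two graphs over an interval of the $x_1$-axis that meet only at their endpoints. A {\bf straight decomposition} is a finite cell decomposition of a lens into lenses, with edges directed by increasing $x_1$. A {\bf directed decomposition} is the image of a straight one under an orientation preserving homeomorphism of the plane, smooth away from the vertices. Each $2$-cell has an initial vertex $v_0$, a terminal vertex $v_1$, and a lower and an upper {\bf side}.

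We require that vertices miss $\Sigma$, and that each edge crosses $\Sigma$ at most once, transversally and away from the special points. Edges that miss $\Sigma$ are {\bf identity edges}. A $2$-cell is {\bf conical} if it meets $\Sigma$ in the empty set, an arc, or the star of one special point. It is {\bf normal} if, in addition, the words along its two sides are, in either order, as follows.
\begin{enumerate}
\item[(N0)] Both are empty, or both are the same letter.
\item[(N1)] They are the two orders of two letters involving different sheets, neither a right cusp.
\item[(N2)] $\sigma_k\sigma_{k+1}\sigma_k$ and $\sigma_{k+1}\sigma_k\sigma_{k+1}$.
\item[(N3)] $l_k$ and $l_{k+1}\sigma_k\sigma_{k+1}$.
\item[(N4)] The empty word and a {\bf kink}, $l_k\sigma_{k+1}r_k$ or $l_{k+1}\sigma_kr_{k+1}$.
\item[(N5)] The empty word and $l_kr_k$.
\item[(N6)] The empty word and $\sigma_k\sigma_k$.
\item[(N7)] The empty word and $r_kl_k$.
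\end{enumerate}
A directed decomposition of a disk containing the base projection of $L$ is {\bf compatible} if all of its $2$-cells are normal.

Every conical cell can be subdivided into normal cells. [Turn the special point into the listed position by an isotopy of the cell. Then make $x_2$ a Morse function on the arcs. Its critical points give cells of types (N5)--(N7).] Hence compatible decompositions exist.

\subsection{$0$-cells and $1$-cells}
A vertex $v$ is labeled by $\cH_v=\cH_I$, where $I$ lists the Maslov potentials over $v$. An edge $e$ is labeled by $\B_e=\B(P)$, with columns indexed by the sheets at its initial vertex and rows by those at its terminal vertex. The blocks of $P$ are $1\times1$, except for one $2\times2$ block at a crossing or one cusp block at a cusp. The pivots of $\B_e$ correspond to the arcs of $L$ over $e$.

For a directed path $T=e_1\cdots e_m$, let $\B_T\subset\B_{e_m}\otimes\dots\otimes\B_{e_1}$ be the cotensor product over the interior vertices. It contains the quantum matrix $U_T=U_{e_m}\cdots U_{e_1}$ and satisfies \eqref{eq:star}.

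\subsection{$2$-cells}\label{ssec:2cells}
A cell of type (N0)--(N5) is labeled by a bicomodule DGA $\cC$ containing a quantum matrix $U$, with a map $\cC\to\B_T$, $U\mapsto U_T$, for each side $T$. For each component of $L$ over the cell, $\cC$ has a pivot. Its image on each side is a unit multiple of the product of the pivots along that component.

\subsubsection{Types (N0)--(N3)}
Take $\cC=\B(P)$. In (N0) and (N3) this is the label of the single letter, or $\cH$ if there is none. In (N1), $P$ has the blocks of both letters. In (N2) it has one $3\times3$ block. In square blocks, Gaussian elimination shows that the pivots of $U_T$ are the products of the pivots along the sheets.

It remains to map $t$ and $\theta$. The letters that follow a left cusp carry its two sheets by a triangular matrix $\left[\begin{smallmatrix}p_1&s\\0&p_2\end{smallmatrix}\right]$. This is a submatrix of their product, except in (N3), where it is the Schur complement of the lower left entry of the $3\times3$ block. Set
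\[
t\mapsto p_1^{-1}p_2\otimes t,\qquad\theta\mapsto1\otimes\theta+p_1^{-1}s\otimes t .
\]
These elements lie in $\B_T$, so they satisfy \eqref{eq:star}, and they have the correct coactions and differentials. They supercommute, because $p_1,p_2$ are products of pivots and $s^2=0$. [The element $s$ is an odd semi-invariant of a submatrix.]

\subsubsection{Types (N4) and (N5)}
View the labels of $l_k$ and $r_k$ as subalgebras of the larger $\cH$, as in the proof of Lemma \ref{lem:B}. We define $p,\kappa\in\B_T$ for the nonempty side $T$. In (N5), let $p$ and $\kappa$ be the coproducts of $t_k$ and $\theta_k$, and put $u=1$.

In (N4), take $T=l_k\sigma_{k+1}r_k$ and rename $k,k+1,k+2$ as $1,2,3$. In the label of the crossing, put
\[
p_1=u_{32},\qquad p_2=u_{23}-u_{22}p_1^{-1}u_{33},\qquad s=u_{13}-u_{12}p_1^{-1}u_{33}.
\]
Let $p$, $\kappa$ and $u$ be the images of $u_{11}^{-1}p_1p_2$, $u_{11}^{-1}p_1s$ and $u_{33}$ under the two-sided coaction. Multiplication by a triangular matrix $(b_{ij})$ on the left or on the right sends $s$, respectively, to
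\[
b_{11}s+b_{12}p_2\qquad\text{or}\qquad sb_{33}+u_{11}b_{13}-u_{11}b_{12}b_{22}^{-1}p_1^{-1}(p_1b_{23}+u_{33}b_{33}).
\]
It follows that $p,\kappa,u\in\B_T$, and that $b_{12}$ enters $\kappa$ only through the elements $\theta$ of the two cusps.

In both cases $p,\kappa,u$ are semi-invariants of equal weight, $\kappa^2=0$, and $d\kappa=\alpha u+\beta p$ with $\alpha,\beta\in\Lambda^\times$. Let $\cC$ be generated by a triangular quantum matrix, the inverses of its diagonal entries other than $u$, and elements $p^{\pm1},\kappa$ obeying \eqref{eq:normal}, with this differential. It maps to $\B_T$. It maps to the empty side by $\kappa\mapsto0$ and $p\mapsto-\alpha u/\beta$. Note that $\cC$ is a two-term resolution of $\cH$.

\subsubsection{Types (N6) and (N7)}
Here we split the cell by an auxiliary edge from $v_0$ to $v_1$. The half next to the empty side is labeled $\cH$, the other half is labeled $\cC$, and the auxiliary edge is labeled by a bimodule $M$. It has an invariant element $1$ with $U\cdot1=1\cdot U$. We describe the case in which the empty side is the upper one. The other case exchanges left and right modules.

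In (N6), take $\cC=\B_{\sigma_k\sigma_k}$ and $M=\cC/\cC u$, where $u$ is the $(k+1,k)$ entry of $U$. Apply the proof of Lemma \ref{lem:B}(2) to both letters. It shows that $\cC$ has a basis of ordered monomials, with $u$ written last, in the following elements: the pivots, the entries of a unitriangular matrix $N$, the ratio $u_{kk}u_{k+1,k}^{-1}$ of the second letter, and $u$. So $M$ is free, its weight spaces have finite rank, and its weight zero part is $\Lambda\cdot1$. The entries of $U$ act on $M$ from the right by \eqref{eq:normal}. The diagonal ones act bijectively mod $\hbar$, hence bijectively. Thus $M$ is a right $\cH$-module.

In (N7), take $\cC=\B(P)$, where $P$ has a left cusp block followed by a right cusp block. It maps to $\B_T$ by sending each $t,\theta$ to the element of the same name. Let $M$ be the tensor product of $\cC$ and $\cH$ over the localization of $\cO(P)$. It is free over $\cH$ on the monomials in the two pairs $t^{\pm1},\theta$ and $t'^{\pm1},\theta'$.

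\subsection{The differential}
Let $K$ be a subcomplex of a labeled decomposition. For integers $n_v,n_c\geq0$, form
\begin{equation}\label{eq:tensor}
\bigotimes_v\cH_v^{\otimes n_v}\otimes\bigotimes_e\B_e\otimes\bigotimes_c\cC_c^{\otimes n_c},
\end{equation}
with $M$ in place of $\B_e$ on auxiliary edges. The factors of $\cC_c^{\otimes n_c}$ are called {\bf bar entries}, and are ordered from the lower side to the upper side.

List from bottom to top the factors that belong to edges and $2$-cells with initial vertex $v$, and call this list $\Out(v)$. Their tensor product, in this order, is a right $\cH_v$-comodule. The list $\In(v)$ of factors with terminal vertex $v$ gives a left comodule in the same way.

In each $n_v$, we make \eqref{eq:tensor} cosimplicial as the two-sided cobar construction on $\Out(v)$, $\cH_v$, $\In(v)$. In each $n_c$, we make it simplicial as a two-sided bar construction. The inner faces multiply adjacent bar entries. The first face multiplies the first entry into the lower side from the right, and the last face multiplies the last entry into the upper side from the left. Here $\B_T$ acts on the edges of $T$ and, through the iterated coaction, on the factors $\cH_v$ at the interior vertices of $T$.

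These structures commute with each other. Two cells act on a common factor from opposite sides. A face of $c$ commutes with the cofaces at $v_0$ and $v_1$ because it multiplies neighbors in their lists. It commutes with the cofaces at an interior vertex of a side because $\cC_c$ maps into the cotensor product, and the two edges of that side are both first, or both last, in their lists.

Keep only the {\bf balanced} tensors, for which adjacent weights agree all along the sequence $\Out(v),\cH_v,\dots,\cH_v,\In(v)$ at each $v$. Define $Q(K)$ to be the normalized total complex, formed with direct sums and including the internal differential $d$. The tensor of units with all $n_v=n_c=0$ is a cycle, denoted $1$. For a compatible decomposition $K$ we write $Q(L)=Q(K)$.

\subsection{Twists and local modifications}
A {\bf gap} at $v$ is a sector at $v$ that is not filled by a $2$-cell of $K$. A {\bf twist} $\xi$ inserts rank one comodules, which are just weights, into the lists at gaps. This gives a complex $Q(K;\xi)$. If $K_0\subset K$ is a subcomplex, then as a module
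\begin{equation}\label{eq:split}
Q(K;\xi)=\bigoplus_\eta W_\eta\otimes Q(K_0;\eta).
\end{equation}
Here $W_\eta$ is made of the factors outside $K_0$, and $\eta$ records their weights in the gaps of $K_0$.

\begin{lemma}\label{lem:local}
Let $f=\bigoplus\mathrm{id}\otimes f_\eta$ be a chain map between complexes of the form \eqref{eq:split} with the same outer factors. If every $f_\eta$ is a quasi-isomorphism, then so is $f$. The same holds mod $\hbar$, or with the inner factors extended to $\widehat\Lambda$ or completed.
\end{lemma}

\begin{proof}
Filter by the number of outer bar entries. In the associated graded complex, $W=\bigoplus W_\eta$ is a complex of comodules, and it affects the inner differential only through its coactions. It is the union of its finitely generated subcomplexes of comodules. Each of these has a finite filtration, by weights, on whose quotients the coactions are characters. On such a quotient, $f$ is the tensor product of some $f_\eta$ with a complex of $\Lambda$-modules. This is a quasi-isomorphism because the inner factors are flat.
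\end{proof}

\begin{lemma}\label{lem:cancel}
\begin{enumerate}
\item Suppose that $\In(v)$ or $\Out(v)$ consists of one edge, whose label is cofree over $\cH_v$. Then the inclusion of the cotensor product at $v$ is a quasi-isomorphism. We call this {\bf canceling} $v$.
\item Suppose that one side of $c$ is a single edge, labeled by $\cC_c$ and bordering no other $2$-cell. Then removing $c$ and this edge is a homotopy equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), Lemma \ref{lem:local} lets us assume that there are no $2$-cells. The augmented cobar complex at $v$ is exact and bounded below. It is therefore the union of its truncations, which are bounded exact sequences of complexes of comodules. These remain acyclic after the other cobar constructions are applied. For (2), the usual extra degeneracy commutes with all coactions.
\end{proof}

In particular, subdividing an edge by inserting an identity edge is a quasi-isomorphism.

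\subsection{The action of the quantum torus}
The preimage of a compatible decomposition is a cell decomposition of $L$. A cellular $1$-cycle $\gamma$ in $L$ gives a product of pivots $p_e$ on each edge, with $p_e=1$ on auxiliary edges. At each vertex,
\[
\gamma_v:=\sum_{e\in\Out(v)}c(p_e)=\sum_{e\in\In(v)}r(p_e).
\]
Define $X_\gamma$ on a tensor $\omega$ of homogeneous factors as follows. Multiply each edge factor on the left by $p_e$, and each factor $\cH_v$ on the left by the diagonal monomial of weight $\gamma_v$. Then multiply by $q^{\varphi_\gamma(\omega)}$, where
\[
\varphi_\gamma(\omega)=\sum_v\Big(\sum_{f<e\text{ in }\In(v)}(r(f),r(p_e))-\sum_{f<e\text{ in }\Out(v)}(c(f),c(p_e))\Big),
\]
and $f$ runs over the factors of $\omega$ that precede the edge $e$.

\begin{proposition}\label{prop:action}
Each $X_\gamma$ is a chain automorphism. The product $X_\gamma X_\delta$ is a power of $q$ times $X_{\gamma+\delta}$, and $X_\gamma X_\delta=q^{2\gamma\cdot\delta}X_\delta X_\gamma$. If $\gamma$ is null-homologous, then $X_\gamma$ is homotopic to multiplication by a unit of $\Lambda$.
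\end{proposition}

\begin{proof}
{\bf Chain map.} An outer coface at $v$ produces a factor $h_1h_2\cdots$ of $\cH_v$, with one $h_i$ from each member of a list. If $X_\gamma$ is applied first, it produces $g_1h_1g_2h_2\cdots$, where the $g_i$ are diagonal monomials. By \eqref{eq:normal}, moving the $g_i$ to the left costs exactly the change in $q^{\varphi_\gamma}$.

Among the faces, only the last one moves anything past a pivot. It splits a bar entry $b$ along the upper side, into pieces with matching weights. Sum the exponents in \eqref{eq:normal} over these pieces. The terms at $v_0$ and $v_1$ are the ones that $\varphi_\gamma$ loses when $b$ is absorbed. At an interior vertex $w$, let $b'$ and $b''$ be the pieces on the outgoing edge $e'$ and the incoming edge $e''$. The terms there telescope to
\[
(r(b''),\gamma_w-r(p_{e''}))-(c(b'),\gamma_w-c(p_{e'})),
\]
which is what $\varphi_\gamma$ gains at $w$.

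{\bf Products.} The pivots of one edge commute by \eqref{eq:normal}. So $X_\gamma X_\delta=q^{\varphi_\gamma(\delta)}X_{\gamma+\delta}$, where $\delta$ is viewed as a tensor of pivots. At a vertex of $L$, let $\gamma_a$ and $\delta_a$ be the outward multiplicities on the half-edges, in positive cyclic order. This vertex contributes $\sum_{a<b}(\gamma_a\delta_b-\gamma_b\delta_a)$ to $\varphi_\gamma(\delta)-\varphi_\delta(\gamma)$. The sum of these contributions is $2\gamma\cdot\delta$.

{\bf Boundaries.} It suffices to treat the boundary $\gamma$ of a $2$-cell of $L$. Suppose first that it lies over a cell of type (N0)--(N5), and let $p\in\cC$ be its pivot. Write the lower side, bar entries and upper side as $a[b_1|\cdots|b_n]a'$. By \eqref{eq:normal} and the balancing condition, $X_\gamma$ is a unit times the map
\[
a[b_1|\cdots|b_n]a'\mapsto ap^{-1}[pb_1p^{-1}|\cdots|pb_np^{-1}]pa' .
\]
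The usual homotopy from this map to the identity is
\[
\sum_i\pm\, ap^{-1}[pb_1p^{-1}|\cdots|pb_ip^{-1}|p|b_{i+1}|\cdots|b_n]a' .
\]
It commutes with all the other structure maps.

In types (N6) and (N7), apply this homotopy in both halves, with pivots $p\in\cC$ and $p'\in\cH$. What remains is the map induced by the bimodule automorphism of $M$ with $1\mapsto\zeta:=p\cdot1\cdot p'^{-1}$. In (N6), $\zeta$ is a unit multiple of $1$, since it has weight zero.

In (N7), take $p=tt'^{-1}$. The coactions show that $M$ contains an invariant element
\[
m=\theta\cdot1+\alpha_1\,t\cdot1\cdot\theta_kt_k^{-1}+\alpha_2\,\theta'\zeta,\qquad\alpha_1,\alpha_2\in\Lambda^\times .
\]
[The left coaction of the middle term cancels that of the first, and its right coaction cancels that of the third.] We have $dm=1+\alpha_2\zeta$. Equation \eqref{eq:star} holds in $M$, so $m$ commutes with $U$. Thus $1\mapsto m$ is a bimodule map, and it supplies the remaining homotopy.
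\end{proof}

Choosing cycles that represent a basis of $H_1(L)$ now proves Theorem \ref{thm:main}(1). Other representatives change the action by a rescaling.

\begin{remark}\label{rem:twist}
The formula for $X_\gamma$ applies to any $1$-chain, provided that its boundary is absorbed by changing a twist. [Treat the inserted weights as further edges in the lists.] Hence, up to isomorphism, $Q(K;\xi)$ depends only on the total weight of $\xi$ on each component of $L$ over $K$.
\end{remark}

\section{The classical limit}\label{sec:classical}

\subsection{Boxes and coarse labels}\label{ssec:box}
Let $D$ be a disk bounded by two directed paths. We call $D$ a {\bf box} if, after a fiberwise change of the coordinate $z$, there are levels $z_0>\dots>z_m$ with the following properties.
\begin{itemize}
\item The front over $D$ lies in the open slabs between these levels.
\item After a Legendrian isotopy supported in these slabs over the interior of $D$, the set $\Sigma\cap D$ is a cone on a point $b$, and is generic away from $b$. Each slab contains one point of the front over $b$. Each component of $L$ over $D$ is a disk with one point over $b$.
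\end{itemize}
Conical cells are boxes. So is a small neighborhood of a perestroika, at nearby times.

The slabs determine a block structure $P$. The {\bf coarse label} of a box is $\cO(P)$, with the maps $U\mapsto U_T$ to its two sides. The complex $Q$ and the operators $X_\gamma$ are defined for coarse labels as before.

Let $K_0$ be a labeled subdivision of a box $D$ that adds no boundary vertices, and let $D^c$ be the single coarse cell. We define a chain map
\[
\Phi:Q(D^c;\xi)\to Q(K_0;\xi).
\]
Order the $2$-cells $c_1,\dots,c_n$ of $K_0$ so that a path from $v_0$ to $v_1$ can be swept upward across them in turn. Keep the two halves of a split cell consecutive. Sum over all ways to cut a bar word into $n$ consecutive, possibly empty, subwords. Split each entry of the $j$-th subword by matrix multiplication along the path that is crossing $c_j$. The pieces in $\cC_{c_j}$ form the bar word of $c_j$. All other pieces are multiplied, in order, into the edge and vertex factors on which they fall. They go after the given factor on the lower side of $D$, and before it on the upper side. At interior vertices $n_v=0$.

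The face terms at a cut between two subwords cancel in pairs, so $\Phi$ is a chain map. It preserves $1$, and it extends by the identity to any larger decomposition. It commutes with $X_\gamma$ when $\gamma$ misses the interior of $D$, by the computation for the last face in Proposition \ref{prop:action}. For a subdivision made in two stages, $\Phi$ is the composite of the two maps.

\subsection{The commutative cellular DGA}
Suppose all $2$-cells of $K$ are boxes with coarse labels. Let $\A(K)$ be the graded commutative $\Q$-algebra obtained from $\bigotimes_e\B_e/\hbar$ by freely adjoining the entries of the following matrices: a strictly upper triangular $A_v$ of degree $1$ for each vertex, and a block upper triangular $C$ of degree $-1$ for each $2$-cell. Its differential is
\begin{equation}\label{eq:cellular}
\begin{aligned}
\partial A&=-A^2, & \partial U&=UA_--A_+U,\\
\partial\theta&=1\pm a_{k,k+1}t,\qquad & \partial C&=-A_{v_1}C-CA_{v_0}+U_{T^+}-U_{T^-}.
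\end{aligned}
\end{equation}
Here $A_\mp$ belong to the initial and terminal vertices of an edge, and $T^\pm$ are the sides of a $2$-cell. These are the formulas of \cite{RS}, written for a decomposition transverse to $\Sigma$, with $U$ in place of $I+B$. The algebra has a weight grading at each vertex. When $K$ covers the base projection of $L$, we write $\A^{ab}(L)$ for the part of weight zero.

\begin{lemma}\label{lem:CE}
$Q(K;\xi)/\hbar$ is naturally quasi-isomorphic to the weight space of $\A(K)$ determined by $\xi$. The operator $X_\gamma$ becomes multiplication by $\prod p_e$.
\end{lemma}

\begin{proof}
Mod $\hbar$ all labels are commutative. The balanced cobar complex at $v$ is then the complex of cochains of the graded unitriangular group. Differentiation at the identity maps it to Chevalley--Eilenberg cochains, which are polynomials in $A_v$. In characteristic $0$ this is a quasi-isomorphism for trivial coefficients, hence for every complex of comodules, as in Lemma \ref{lem:local}.

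Next, $\cO(P)/\hbar$ is free commutative on the entries of $U$. The shuffle products of the bar words $[u_{ab}]$ span a Koszul subcomplex, which is the algebra of polynomials in $C$. To see that its inclusion is a quasi-isomorphism, filter by the total polynomial degree of the bar entries. In each degree, the cone comes from a bounded exact complex of finite dimensional comodules.
\end{proof}

The first half of this proof applies to any labels. We also write $\A(K)$ for the resulting algebra when $K$ is a path or edge with other labels.

\subsection{Sheaves}
For $W\subset\R^2$, let $\Sh(W)$ be the derived dg category of sheaves of $\Q$-vector spaces near $W\times\R$ that vanish for $z\gg0$ and have singular support in the cone on $L$. We coorient by $dz$, so the maps between stalks point downward. We use three known facts.
\begin{enumerate}
\item[(S1)] Over a point outside $\Sigma$, an object is a complex filtered by the sheets. Across a crossing, the filtration changes to a transverse one. At a cusp, an acyclic two-step subquotient is removed \cite[Section 3]{STZ}. These descriptions are locally constant along the arcs of $\Sigma$ and the regions of its complement.
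\item[(S2)] A compactly supported Legendrian isotopy induces an equivalence that is the identity away from the projection of its support. Restriction from the trace of the isotopy to any slice is an equivalence \cite[Section 3]{GKS}.
\item[(S3)] If the singular support lies locally in a connected smooth conic Lagrangian, then it is empty or all of that Lagrangian. One Morse test decides which \cite[Sections 6.5 and 7.5]{KS}.
\end{enumerate}

\begin{lemma}\label{lem:box}
For a box $D$, an object of $\Sh(D)$ is equivalent to an object $F$ of $\Sh(\partial D)$ together with an extension over $D$ of the diagram of local systems $F|_{z_0}\to\dots\to F|_{z_m}$.
\end{lemma}

\begin{proof}
By (S2) we may assume that $\Sigma\cap D$ is a cone on $b$. By (S1), $F$ extends uniquely over $D\setminus b$. Extending the individual local systems $F|_{z_j}$ over $D$ is the same as extending $F$ over $b\times\R$ away from the points of the front.

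Let $w$ be one of these points and $B$ its slab. Let $F^+$ and $F^-$ be the stalks above and below $w$. An extension across $w$ is a complex $E$ with a map to $\Gamma(B\setminus w,F)$. Sections over a vertical segment are given by the stalk at its top. So Mayer--Vietoris gives
\[
\Gamma(B\setminus w,F)=F^+\times_{\Gamma(\partial D,F^-)}F^- .
\]
Any new singular support lies in $T_w^*\R^3$. This fiber meets the cone on $L$ in finitely many rays, whose complement is connected. By (S3), there is no new singular support if and only if the Morse test for $-z$ vanishes, that is, if and only if $E\to F^+$ is an equivalence. An admissible extension is therefore a section of the projection from the fiber product to $F^+$. This is the same as an extension over $D$ of the map $F^+\to F^-$.
\end{proof}

Read with noncommuting entries, \eqref{eq:cellular} defines a dg category $\mathbf A(K)$ whose objects are the sheets over the vertices. In the coordinates given by Gaussian elimination, it is semifree apart from the inversion of the pivots, which are closed generators.

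\begin{proposition}\label{prop:sheaves}
The category of modules over $\mathbf A(K)$ is $\Sh(K)$. Consequently, for coarse labels, the following maps are quasi-isomorphisms mod $\hbar$.
\begin{enumerate}
\item The map $\Phi$ for a subdivision of a box.
\item The map induced by $K_0\subset K_1$, if $\Sh(K_1)\to\Sh(K_0)$ is an equivalence and every component of $L$ over $K_1$ has a sheet over $K_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
A module assigns a filtered complex to each vertex. To each edge it assigns a map that preserves the block filtration and has invertible pivots. The elements $t,\theta$ express the invertibility of $a_{k,k+1}$ at a cusp. By (S1), these data describe $\Sh$ of the $1$-skeleton. The matrix $C$ is a filtered homotopy between the composites along the two sides. By Lemma \ref{lem:box}, this is an extension over the $2$-cell. The first claim follows by gluing.

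On Koszul generators, $\Phi$ sends $C$ to the composite of the homotopies in the subdivision. So the maps in (1) and (2) come from dg functors that induce equivalences of module categories. Every new object is joined to an old one by pivots, so these functors are quasi-equivalences, allowing shifts of objects.

Removing the new objects along a forest of pivots only removes Laurent variables from $\A$, and leaves the relevant weight spaces unchanged. Finally, $\A(K)$ is the derived scheme of rank one representations of $\mathbf A(K)$, which is invariant under quasi-isomorphism \cite{BKR}.
\end{proof}

\begin{remark}\label{rem:LCH}
By \cite[Section 6.4]{GPS} and \cite[Theorems 1.1 and 1.2]{AE}, the algebra corepresenting microlocal stalks on $\Sh(\R^2)$ is the LCH algebra with coefficients in chains on the based loop space of $L$. Thus $\A^{ab}(L)$ is its derived abelianization, in weight zero. We do not use this identification below.
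\end{remark}

\subsection{Normal cells}

\begin{lemma}\label{lem:normalcl}
Let $c$ be a normal cell. Mod $\hbar$, and for all twists at $v_0$ and $v_1$, the following are quasi-isomorphisms.
\begin{enumerate}
\item The map from the single edge labeled $\cC$ to an adjacent side $T$.
\item The map $\Phi$ from the coarse label of $c$ to its normal label.
\end{enumerate}
\end{lemma}

\begin{proof}
For $T=\sigma_k\sigma_k$, (1) is Lemma \ref{lem:cancel}. In the other cases, use the block structure of $c$. For an edge or path, let $\A_0\subset\A$ be generated by the diagonal blocks. Filter $\A$ by the number of factors outside these blocks. The filtration is finite in each weight.

The associated graded algebra is $\A_0\otimes\mathrm{Sym}(N)$. Here $N$ is the cellular chain complex of an interval, with coefficients in the duals of the Hom complexes between different blocks. The diagonal blocks of each $U$ are homotopy equivalences over $\A_0$. Hence
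\begin{equation}\label{eq:N}
\text{$N$ is equivalent to its part at either endpoint.}
\end{equation}
So it suffices to compare the algebras $\A_0$. We claim that in each case $H(\A_0)$ has a basis of pivot monomials, one in each weight that they realize. This follows by canceling generators in pairs, as in \cite[Theorem 2.1]{RS}.
\begin{itemize}
\item For a square block, or a reduced word for it, the Gauss coordinates other than the pivots cancel all the $a_{ij}$.
\item At a cusp, $\theta$ cancels $a_{k,k+1}$.
\item In (N3), two $a_{ij}$ remain. On one side they cancel against two entries of $U$, and on the other against the two crossings.
\item In (N4), after these cancellations the second $\theta$ cancels the remaining crossing coordinate. In (N5) it identifies the two $t$'s up to sign. In both cases $\cC$ resolves $\cH$.
\item For $\cC$ in (N7), the four entries of the $2\times2$ block cancel one another.
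\end{itemize}
The maps send pivots to products of pivots, so (1) follows.

For (2), suppose first that $c$ has type (N0)--(N5), and let $T$ be a side with the most letters. The inclusion of $T$ into the normally labeled cell is an equivalence, by (1) for the other side and Lemma \ref{lem:cancel}(2). Its inclusion into the coarse cell is an equivalence by (S1), (S2) and Proposition \ref{prop:sheaves}. This proves (2) for these types.

In (N6) and (N7), use instead the initial part of the nonempty side, up to and including its first letter. The normally labeled cell is equivalent to the edge $M$, by (1) and Lemma \ref{lem:cancel}(2). This equivalence respects the filtration and the variables at $v_0$. The claim about $\A_0$ holds for $M$ as well. [In (N6), its two coordinates in the block cancel the two $a_{k,k+1}$. In (N7), the entry $u_{k,k+1}$ cancels one of them, and the rest is as in (N5).] By \eqref{eq:N}, this inclusion is again an equivalence for both labelings.
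\end{proof}

By Lemma \ref{lem:local}, Proposition \ref{prop:sheaves}(1) and (2) now hold for normal labels. Together with Lemma \ref{lem:CE}, this also proves Theorem \ref{thm:main}(2).

\section{Finiteness of the local complexes}\label{sec:finite}

Call $K$ {\bf finite} if the total homology of $Q(K;\xi)$ is finitely generated over $\Lambda$ for every $\xi$. By Nakayama's lemma, a map between such complexes is a quasi-isomorphism as soon as it is one mod $\hbar$. Below, a {\bf Reidemeister move} is one of the three moves for fronts of knots, or the interchange of two letters that involve different sheets.

\begin{lemma}\label{lem:paths}
The following are finite.
\begin{enumerate}
\item Paths whose word is a single letter, a reduced braid word, $\sigma_k\sigma_k$, $l_kr_k$, $r_kl_k$, or one side of a Reidemeister move.
\item Single edges labeled by any $\cC$ or $M$ from Section \ref{ssec:2cells}.
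\end{enumerate}
\end{lemma}

\begin{proof}
Identity edges can be canceled. The algebra $\cC$ can be replaced by $\cH$ in (N4) and (N5), and by the path $\sigma_k\sigma_k$ in (N6).

\smallskip
\noindent{\bf Step 1.} {\it Crossings.} Cancel one vertex of each crossing edge, working inward from the ends of the path. For $\sigma_k\sigma_k$, cancel both ends. For a kink, cancel the terminal vertex of the crossing. For an edge $\B(P)$ with a square block of size greater than $1$, cancel the initial vertex. The resulting modules are free, so we can count their ranks using the variables of their reductions mod $\hbar$.

Identify sheets using the pivots other than the $t$'s. In every case, the remaining sheets can be ordered so that each variable other than the $t$'s and $\theta$'s has weight $\varepsilon_a-\varepsilon_b$ with $a<b$. [For the crossing variables, this holds because no two sheets cross twice on one side of a surviving vertex.] A given weight is a sum of such terms in only finitely many ways. So if there are no cusps, the complex has finite rank.

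\smallskip
\noindent{\bf Step 2.} {\it Cusps.} Let $Q^+$ be the subcomplex with no negative powers of any $t$. Filter it by the total degree in the $t$'s and $\theta$'s. By Step 1, each graded piece has finite rank.

Mod $\hbar$, the associated graded complex is equivalent to a weight space of a finitely generated commutative DGA, in which $\partial\theta=\pm a_{k,k+1}t$. Make the cancellations from the proof of Lemma \ref{lem:normalcl} that do not involve a $\theta$. After this, every weight zero monomial in the even variables is a product of the elements $\partial\theta$. [Except for a kink, each cusp pair has one remaining variable $a$ of weight $\varepsilon_k-\varepsilon_{k+1}$, and this is a simple root. For a kink, the variables that matter are $a,b,t,t'$, where $b$ is the crossing coordinate, and the two elements $\partial\theta$ are $at$ and $abt'$.]

By Gordan's lemma, each weight space is a finitely generated module over the ring generated by the $\partial\theta$. These elements act as zero on homology. So the homology is finite dimensional, and all but finitely many graded pieces are acyclic mod $\hbar$. Those pieces are acyclic, since they have finite rank. Thus $Q^+$ has finitely generated homology for every twist.

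Multiplication by $t$ is a chain map between differently twisted copies of $Q^+$. Mod $\hbar$ it has the homotopy inverse $\mp a_{k,k+1}$, so it is a quasi-isomorphism. The full complex is the colimit of these maps.
\end{proof}

\begin{lemma}\label{lem:cells}
Normal cells are finite.
\end{lemma}

\begin{proof}
By Remark \ref{rem:twist}, we can move the twist to $v_0$ and $v_1$. The only exception is a nonzero total weight on the circle in (N5). In that case the complex of the side $l_kr_k$ is acyclic mod $\hbar$, hence acyclic, and Lemma \ref{lem:local} applies.

By Lemma \ref{lem:paths}, the maps in Lemma \ref{lem:normalcl}(1) are quasi-isomorphisms over $\Lambda$. Use them to replace each side by a single edge, and apply Lemma \ref{lem:cancel}(2). What remains is one edge labeled $\cC$ or $M$.
\end{proof}

Suppose that $K'$ is attached to $K$ along $K_0$, that $K_0$ and $K'$ are finite, and that $K_0\subset K'$ satisfies Proposition \ref{prop:sheaves}(2). We call this an {\bf expansion}. By Nakayama's lemma and Lemma \ref{lem:local}, $Q(K;\xi)\to Q(K\cup K';\xi)$ is a quasi-isomorphism for twists supported on $K$. In the expansions below, every twist can be moved onto $K$. So they preserve finiteness.

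\begin{proposition}\label{prop:cone}
Every subdivision of a conical cell into normal cells is finite.
\end{proposition}

\begin{proof}
Let $c$ be the cell that contains the special point. If there is none, take a cell that meets $\Sigma$, or any cell if $\Sigma$ is absent. Each arc of $\Sigma$ runs from $c$ to the boundary through a chain of cells. Collapse these from the boundary inward, each through the free edge that crosses $\Sigma$. Next collapse the other $2$-cells, which miss $\Sigma$, and then the remaining trees of identity edges.

Each step is the reverse of an expansion. Indeed, $K_0$ is a vertex, or an arc that meets $\Sigma$ at most once. It is finite by Lemmas \ref{lem:cancel} and \ref{lem:paths}, and (S1) gives the equivalence of sheaf categories. We end with $c$, which is finite.
\end{proof}

\begin{proposition}\label{prop:per}
Every perestroika lies in a box that has finite subdivisions into normal cells at generic times just before and just after it.
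\end{proposition}

\begin{proof}
Choose generic linear coordinates on the base. Let $D$ be a thin lens around a short horizontal segment through the point $b$ of the perestroika. Subdivide $D$ according to the movie of the slices $x_2=\mathrm{const}$, and subdivide each resulting conical cell into normal cells. Attaching the cell of a Reidemeister move along one of its sides is an expansion, by Lemma \ref{lem:paths}, Proposition \ref{prop:cone} and (S2).

\smallskip
\noindent{\bf Case 1.} {\it The base projection has rank at least $1$ over $b$.} By genericity, $x_2|_L$ has no critical point over $b$, and distinct points over $b$ with equal $z$ have distinct $y_1$. So all nearby slices are embedded Legendrian curves, and the movie consists of Reidemeister moves. It therefore suffices to show that some tangle isotopic to the slice through $b$ is finite.

On each arc of that slice, $x_1$ is either monotone or has one turning point. Perturb the arcs of the first kind to graphs. Any two of them cross at most once. Perturb the arcs of the second kind to single cusps, and retract these toward their endpoints, which are adjacent. The new word consists of right cusps, then a reduced braid word, then left cusps.

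Consider an outermost cusp edge. If the twist has nonzero total weight on its cusp, then the complex of this edge is acyclic mod $\hbar$ by \eqref{eq:N}, hence acyclic. Otherwise, \eqref{eq:N} and Nakayama's lemma show that the edge is equivalent to its inner vertex. By Lemma \ref{lem:local}, we may remove all the cusp edges. The reduced braid word that remains is finite.

\smallskip
\noindent{\bf Case 2.} {\it Type $D_4^\pm$.} Near the singular point, $L$ is given by $x_i=\partial S/\partial y_i$, where $S$ is a small perturbation of a function that begins with a nondegenerate cubic form. By genericity, $\partial^3S/\partial y_2^3\neq0$, and $x_2|_L$ has exactly one critical point, which is nondegenerate.

For fixed $y_1$ and $x_2$, the function $y_2\mapsto x_2y_2-S$ has at most two critical points, and their values differ. So no slice has a double point. The movie thus consists of Reidemeister moves and one cell of type (N5) or (N7).

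For $D_4^+$ the cubic form is equivalent to $y_1^3+y_2^3$, and we can choose the coordinates so that the critical point is a minimum. The subdivision is then obtained from the (N5) cell by expansions.

For $D_4^-$ the cell has type (N7), and the two sides of $D$ are $\sigma_k$ and $\sigma_k\sigma_k$. Let $T$ be the slice along the empty side of the (N7) cell. It is related to a side of $D$ by Reidemeister moves, so it is finite. After reversing the expansions and arguing as in Lemma \ref{lem:cells}, we are left with $T$, with one identity edge relabeled by $M$.

We repeat Step 2 of Lemma \ref{lem:paths} for the variables $t,\theta,t',\theta'$ of $M$. Each graded piece is a finite extension of twisted complexes of $T$, so it has finitely generated homology. Let $a$ be the variable $a_{k,k+1}$ at the relabeled edge. It remains to see that each weight space of $H(\A(T))[t,t']$ is finitely generated over $\Q[at,at']$.

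The class $a$ joins the two different arcs of $T$, so its weight is not that of a pivot monomial. It is nonzero in $H(\A_0(T))$, because it becomes invertible over $D$ and rank one sheaves exist over $D$. [They are given by three distinct lines in a plane.] Modulo pivots, $H(\A_0)$ is $\Q$ for $\sigma_k$, and it is free commutative on the entry $u$ of (N6) for $\sigma_k\sigma_k$. Hence $T$ is equivalent to $\sigma_k\sigma_k$, and $a$ is a unit multiple of $u$. Finite generation now follows from \eqref{eq:N}.
\end{proof}

\section{Independence of cell decomposition and isotopy invariance}\label{sec:inv}

\begin{proposition}\label{prop:exchange}
Let $K$ and $K'$ be labeled decompositions, possibly for different Legendrians, that agree outside the interior of a box $D$. Suppose that both give $D$ the same block structure, and that their parts over $D$ are finite. Then $Q(K)\otimes\widehat\Lambda$ and $Q(K')\otimes\widehat\Lambda$ are joined by quasi-isomorphisms. These preserve $1$, and they commute with $X_\gamma$ for all $\gamma$ that miss the interior of $D$.
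\end{proposition}

\begin{proof}
Let $K_0$ be the part of $K$ over $D$, and form $K^c$ by replacing it with the coarse cell. Define $\widehat Q(K)$ by replacing each inner factor $Q(K_0;\eta)$ in \eqref{eq:split} with its degreewise $\hbar$-adic completion. The differential extends, because it takes each outer basis element to a finite sum of outer basis elements tensored with inner operators. The same is true of $X_\gamma$. Define $\widehat Q(K^c)$ in the same way. We have maps
\[
Q(K)\otimes\widehat\Lambda\longrightarrow\widehat Q(K)\xleftarrow{\ \Phi\ }\widehat Q(K^c).
\]
By Lemma \ref{lem:local}, it suffices to check on the inner factors that they are quasi-isomorphisms.

The complex $Q(K_0;\eta)$ is free over a principal ideal domain and has finitely generated homology. So it is homotopy equivalent to a complex of finite rank, and completion agrees with extension of scalars. This handles the first map. The inner cone of the second is complete and torsion free, and it is acyclic mod $\hbar$ by Section \ref{sec:classical}. Hence it is acyclic.

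The complex $\widehat Q(K^c)$ is the same for $K$ and $K'$, which proves the proposition.
\end{proof}

Since $L$ is a union of disks over $D$, every class in $H_1(L)$ is represented by a cycle that misses the interior of $D$. So for compatible decompositions, the isomorphism on homology respects the whole torus action, up to rescaling.

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
{\bf Step 1.} {\it Fixed $L$.} Take a straight decomposition into conical cells, and subdivide each cell into normal ones. By Propositions \ref{prop:cone} and \ref{prop:exchange}, the resulting module does not depend on these subdivisions. Subdividing edges has no effect by Lemma \ref{lem:cancel}, and enlarging the disk is a sequence of expansions. Therefore refining the straight decomposition has no effect either. Any two straight decompositions have a common refinement after a small perturbation, since the components of an intersection of lenses are lenses.

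\smallskip
\noindent{\bf Step 2.} {\it Planar isotopies.} A straight decomposition into conical cells remains one under a small isotopy of $\Sigma$, and its complex does not change. By Step 1 and compactness, the module is invariant under all isotopies without perestroikas. Every compatible decomposition can be made straight by such an isotopy, so all of them give the same module.

\smallskip
\noindent{\bf Step 3.} {\it Perestroikas.} Choose a decomposition that has the box of Proposition \ref{prop:per} as a cell and is otherwise normal. Its part outside the box is combinatorially constant near the time of the perestroika. Now apply Proposition \ref{prop:exchange}.

\smallskip
Finally, $\widehat\Lambda$ is faithfully flat over $\Lambda$. So an element of $\T_L$ annihilates $[1]$ if and only if it does so after extension of scalars. This gives the invariance of $I_q(L)$.
\end{proof}

\section{An example}\label{sec:example}

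\subsection{Allowing $D_4^-$ points}
The fronts of \cite{TZ} have non-generic $D_4^-$ points, at which three crossing arcs meet. Enclose such a point in a box with sides $T=\sigma_k\sigma_k$ and $\sigma_k$.

\begin{lemma}\label{lem:D4}
This box, with its coarse label, is finite.
\end{lemma}

\begin{proof}
The label of $\sigma_k$ is obtained from $\cO(P)$ by inverting semi-invariants. In $\B_T$ these become products of pivots and of the entry $u=u_{k+1,k}$. By Lemma \ref{lem:cancel}(2), the complex is therefore the colimit of twisted complexes of $T$ under multiplication by $u$. These complexes have finitely generated homology. Modulo pivots $H(\A_0(T))=\Q[u]$, so by \eqref{eq:N} all but finitely many of the maps are quasi-isomorphisms mod $\hbar$. They are then quasi-isomorphisms.
\end{proof}

By Propositions \ref{prop:per} and \ref{prop:exchange}, we may compute $I_q(L)$ using these coarse cells, without perturbing $L$.

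\subsection{The Clifford torus}
The front consists of two parallel copies of the front of the standard unknot. The two upper sheets cross along the edges of a planar tetrahedron graph, with $D_4^-$ points at its vertices.

\begin{proof}[Proof of Theorem \ref{thm:clifford}]
Choose vertices $w_0,\dots,w_3$ in the four faces of the graph, and edges $e_{ij}$ from $w_i$ to $w_j$ for $i<j$, each crossing the graph once. Place $e_{13}$ below the path $w_0w_1w_2w_3$, place $e_{02}$ above it, and place $e_{03}$ on top. The triangles $123$, $012$ and $023$ are coarse cells as in Lemma \ref{lem:D4}.

Let $p_{ij}$ be the lower left pivot of the crossing on $e_{ij}$, and let $s_{ij}$ be the other pivot. Write $u_{ijk}$ and $u_{0123}$ for the $(k+1,k)$ entry of the crossing block of the product along the indicated path. Gaussian elimination on $e_{12}$ gives
\begin{equation}\label{eq:plucker}
u_{0123}=u_{123}\,p_{12}^{-1}\,u_{012}+p_{23}\,s_{12}\,p_{01}.
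\end{equation}
Write $\sim$ for homologous cycles. We have
\[
1=p_{03}\,p_{03}^{-1}\sim u_{023}\,p_{03}^{-1}\sim u_{0123}\,p_{03}^{-1},
\]
\[
u_{123}\,p_{12}^{-1}u_{012}\,p_{03}^{-1}\sim p_{13}\,p_{12}^{-1}u_{012}\,p_{03}^{-1}\sim p_{13}\,p_{12}^{-1}p_{02}\,p_{03}^{-1}.
\]
Each $\sim$ is given by a chain with one bar entry, lying in the triangle $023$, $012$, $123$ and $012$ respectively. These chains are invariant at every vertex, so their cobar differentials vanish.

Both $p_{13}p_{12}^{-1}p_{02}p_{03}^{-1}$ and $p_{23}s_{12}p_{01}p_{03}^{-1}$ are pivot monomials of cycles in $L$. They therefore have the form $X\cdot1$ and $Y\cdot1$, where $X$ and $Y$ are unit multiples of operators $X_\gamma$. By \eqref{eq:plucker}, $F=1-X-Y$ lies in $I_q(L)$.

An object of $\Sh(\R^2)$ is a complex $V$ with four pairwise complementary maps $\ell_i\to V$, one for each face \cite{TZ}. Write $V=\ell_0\oplus\ell_1$, and use $\ell_2$ to identify $\ell_0$ with $\ell_1$. Then $\ell_3$ is the graph of an endomorphism $m$, with $m$ and $1-m$ invertible. By Proposition \ref{prop:sheaves},
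\[
\A^{ab}(L)\simeq\Q[m^{\pm1},(1-m)^{-1}],
\]
concentrated in degree $0$. In particular, $H^0(Q(L))$ has no $\hbar$-torsion.

Mod $\hbar$, equation \eqref{eq:plucker} is the Pl\"ucker relation for the four lines. So $X$ and $Y$ become a cross-ratio and one minus that cross-ratio. These two functions generate the ring together with their inverses, and they are a basis for its units modulo constants. Since $H_1(L)$ has rank $2$, the two cycles are a basis of $H_1(L)$. The kernel of $\Q[X^{\pm1},Y^{\pm1}]\to H^0(\A^{ab}(L))$ is generated by $F$.

Fix a convex polygon, and let $I$ be the finitely generated $\Lambda$-module of elements of $I_q(L)$ whose exponents lie in it. If $G\in I$, then $G=G_1F+\hbar G_2$, where the exponents of $G_1F$ and $G_2$ also lie in the polygon. Since $H^0(Q(L))$ is torsion free, $G_2\in I$. Nakayama's lemma gives $I\subset\T_LF$. Hence $I_q(L)=\T_LF$.
\end{proof}

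\end{document}
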